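\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Roman{claim}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\diag}{diag}

\title{Trihedral Singularities and the Delaunay Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of Ito's theorem \cite{Ito} that a
trihedral singularity $\C^3/G$ has a crepant resolution whose Euler number
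counts the conjugacy classes of $G$. The resolution is obtained from one
convex hull and one blow-up, with no choices.

The question goes back to the orbifold Euler number of Dixon, Harvey, Vafa
and Witten \cite{DHVW}. Hirzebruch and H\"ofer \cite{HH} compared that
number with the Euler number of a resolution. In dimension three the
comparison comes down to the following local statement.

\begin{conjecture}[now a theorem]
For every finite $G\subset SL(3,\C)$, some crepant resolution of $\C^3/G$
has Euler number equal to the number of conjugacy classes of $G$.
\end{conjecture}

The abelian case was settled by toric geometry in \cite{MOP,Roan89}. The
other groups were treated type by type, and the list was completed by
Markushevich \cite{Mar}, Ito \cite{Ito,Ito95} and Roan \cite{Roan96}.
Bridgeland, King and Reid \cite{BKR} later found a uniform proof, which
uses derived categories and the intersection theorem of commutative
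algebra. Once a crepant resolution is given, its Euler number can also be
found by non-archimedean integration \cite{Bat}. We use none of these
results.

\begin{definition}
A finite subgroup $G\subset SL(3,\C)$ is \emph{trihedral} if it is
generated by a group of diagonal matrices together with
\[
T=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix}.
\]
A resolution $f\colon\tX\to X$ is \emph{crepant} if $K_{\tX}=f^*K_X$.
\end{definition}

\begin{theorem}[Main Theorem]\label{main}
For every trihedral group $G$, the quotient $X=\C^3/G$ has a projective
crepant resolution $f\colon\tX\to X$ with
\[
\chi(\tX)=\#\{\text{conjugacy classes of }G\}.
\]
\end{theorem}

The outline of the construction is Ito's: resolve the quotient by the
diagonal subgroup $A$, divide by $T$, and resolve again. The difficulty is
to find a $T$-invariant triangulation of a certain lattice triangle into
triangles of minimal area. In \cite{Ito} it is built by hand, in two cases,
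from a central triangle and three surrounding quadrangles. One can instead
take the fan of the $A$-Hilbert scheme (see \cite{IIN}). Its symmetry is
automatic, but the proof that it gives a crepant resolution needs
Nakamura's algorithm \cite{Nak}, the continued fractions of Craw and Reid
\cite{CR}, or \cite{BKR}.

Our observation is that the Delaunay subdivision already has both
properties. It is symmetric because $T$ is an isometry. A cell that is not
a triangle would give an orthogonal basis of a plane lattice, and this is
impossible for a lattice with a rotation of order three. The remaining
steps also become shorter. All fixed points of $T$ lie in one affine chart
and give only one kind of singularity, and the conjugacy classes are
counted without listing them.

The subdivision is due to Delaunay \cite{Del}, and its description by a
paraboloid is standard \cite{ES}. It is also well known that invariant
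heights give invariant subdivisions (see for instance \cite{Sta}), and that
a convex lattice polygon whose only lattice points are its vertices is a
triangle or a parallelogram. We have not found these ideas applied to
trihedral singularities in the literature.

Section 2 states the textbook facts that we use, and Section 3 fixes
notation. The resolution is constructed in Section 4, and the two numbers
are compared in Section 5.

\section{Some standard facts}

Put $\omega=e^{2\pi i/3}$. The Euler number of complex varieties is
additive over a closed subvariety and its complement, and multiplicative
for products and finite unramified coverings. We need three more facts.

\begin{fact}[Pick]\label{pick}
If a triangle $pqr$ meets a plane lattice exactly in its vertices, then
$q-p$ and $r-p$ form a basis of the lattice. In particular, all such
triangles have the same area.
\end{fact}

\begin{fact}[{\cite[Chapter 3, \S7.2, \S12.3]{CLS}}]\label{toric}
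Let $N$ be a lattice of rank $3$, and let $V$ be the toric variety of a fan
subdividing a strongly convex rational $3$-dimensional cone $\sigma$.
\begin{enumerate}
\item The natural map from $V$ to the affine toric variety of $\sigma$ is
proper and birational. It is projective if the maximal cones are the
domains of linearity of a convex, rational, piecewise linear function.
\item A cone spanned by $d$ members of a basis of $N$ gives an open chart
$\C^d\times(\C^*)^{3-d}$.
\item Torus orbits correspond to cones, compatibly with the automorphisms
of $N$ that preserve the fan, and $\chi(V)$ is the number of
$3$-dimensional cones.
\end{enumerate}
\end{fact}

\begin{fact}\label{A2}
Blowing up the origin gives a crepant resolution of the $A_2$-singularity
$\C^2/\langle\diag(\omega,\omega^2)\rangle=\{uv=w^3\}$. The exceptional
fibre consists of two projective lines meeting in a point, so its Euler
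number is $3$.
\end{fact}

\section{The diagonal subgroup $A$}

Let $A$ be the group of all diagonal matrices in $G$, and let
$\Gamma=\langle T\rangle$. Conjugation by $T$ permutes diagonal entries
cyclically. Hence $G=A\rtimes\Gamma$, and the elements of $A$ that commute
with $T$ are the scalar ones. Put
\[
k=\#\{\text{scalar matrices in }A\}\in\{1,3\}.
\]

The quotient $Y=\C^3/A$ is the toric variety of the positive octant for the
$T$-stable lattice
\[
N=\{v\in\R^3 : \diag(e^{2\pi iv_1},e^{2\pi iv_2},e^{2\pi iv_3})\in A\},
\qquad [N:\Z^3]=|A|.
\]
Since $A\subset SL(3,\C)$, the function $t(v)=v_1+v_2+v_3$ is integral on
$N$. With $\Lambda=N\cap\ker t$ we therefore have
\begin{equation}\label{split}
N=\Z p\oplus\Lambda\qquad\text{for every }p\in N\text{ with }t(p)=1.
\end{equation}
In the usual Euclidean metric, $T$ acts on the plane lattice $\Lambda$ as a
rotation through $120^\circ$.

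Let $\Delta$ be the triangle in which the plane $t=1$ meets the octant. Its
only $T$-fixed point is $c=\frac13(1,1,1)$, and $c\in N$ exactly when
$k=3$.

\section{Construction of the crepant resolution}

Lift each point $p\in\Delta\cap N$ to $(p,|p|^2)\in\Delta\times\R$ and take
the convex hull. The lower boundary of the hull is the graph of a convex,
rational, piecewise affine function $h$ on $\Delta$. The domains of
linearity of $h$ are convex polygons with vertices in $N$. They are the
\emph{cells} of the \emph{Delaunay subdivision}. Let $\tY$ be the toric
variety defined by the cones over the cells. Since $T$ preserves
$\Delta\cap N$ and the norm, it preserves the subdivision, and so $\Gamma$
acts on $\tY$.

\begin{proposition}\label{res}
Let $\tau$ be the blow-up of the reduced singular locus of $\tY/\Gamma$.
Then the composite $f\colon\tX\to X$ of the right-hand column below is a
projective crepant resolution.
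\[
\begin{CD}
@. \tX\\
@. @VV{\tau}V\\
\tY @>>> \tY/\Gamma\\
@VVV @VVV\\
Y @>>> X=Y/\Gamma
\end{CD}
\]
\end{proposition}

We prove three claims first.

\begin{claim}\label{I}
Each cell is a triangle. Its vertices form a basis of $N$ and are its only
points in $N$.
\end{claim}

\begin{proof}
Let $Q$ be a cell, and let $\ell$ be the affine function on the plane $t=1$
that agrees with $h$ on $Q$. Then $|p|^2\ge\ell(p)$ for all
$p\in\Delta\cap N$, with equality at the vertices of $Q$. Thus $Q$ is
inscribed in the circle $|x|^2=\ell(x)$, and no point of $\Delta\cap N$
lies strictly inside that circle. So $Q$ meets $N$ only in its vertices. By
Fact \ref{pick} and \eqref{split}, any three vertices form a basis of $N$,
and all the triangles they span have the same area.

Suppose that $p,q,r,s$ are four vertices of $Q$ in cyclic order. The
triangles $pqr$ and $pqs$ have equal areas, so $rs$ is parallel to $pq$.
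Likewise $ps$ is parallel to $qr$. A parallelogram inscribed in a circle is
a rectangle, so $u=q-p$ and $v=s-p$ form an orthogonal basis of $\Lambda$.
The coefficient of $u$ in the vector $Tu\in\Lambda$ is then
\[
\frac{\langle Tu,u\rangle}{\langle u,u\rangle}=\cos120^\circ=-\frac12 .
\]
This is not an integer, a contradiction.
\end{proof}

Let $\Omega=dx\wedge dy\wedge dz$ be the standard form on $\C^3$. It is
$G$-invariant, so it defines a rational $3$-form on each variety in the
diagram.

\begin{claim}\label{II}
The variety $\tY$ is smooth and is projective over $Y$. The form $\Omega$
generates its canonical sheaf, and $\chi(\tY)=|A|$.
\end{claim}

\begin{proof}
We use Fact \ref{toric}. Smoothness follows from Claim \ref{I}, and
projectivity from extending $h$ homogeneously to the octant. The vertices
$p_1,p_2,p_3$ of a cell form a basis of $N$, so their determinant is
$\pm1/|A|$. Hence each cell has $1/|A|$ times the area of $\Delta$. There
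are thus $|A|$ cells, and $\chi(\tY)=|A|$.

On the chart of this cell, let $z_1,z_2,z_3$ be the monomial coordinates
dual to $p_1,p_2,p_3$. The equations $t(p_i)=1$ say that $xyz=z_1z_2z_3$.
Therefore
\[
\Omega=xyz\,\frac{dx}{x}\wedge\frac{dy}{y}\wedge\frac{dz}{z}
=\pm\frac1{|A|}\,dz_1\wedge dz_2\wedge dz_3 .\qedhere
\]
\end{proof}

\begin{claim}\label{III}
All fixed points of $T$ on $\tY$ lie in one invariant open chart
$U\cong\C\times S$, on which $T$ acts through the surface $S$ alone. There
are exactly $k$ fixed points on $S$. Near each of them $T$ is
$\diag(\omega,\omega^2)$ in suitable analytic coordinates.
\end{claim}

\begin{proof}
An invariant simplex of the triangulation has barycentre $c$. So there is
exactly one, the simplex $\delta$ containing $c$ in its relative interior.
Let $U$ be the chart of the cone over $\delta$. A fixed point lies in an
invariant torus orbit, that is, in the open orbit or the orbit of $\delta$.
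Both are contained in $U$.

If $k=1$, then $c\notin N$, so $T$ fixes no vertex of $\delta$. Hence
$\delta$ is a triangle and $T$ permutes the coordinates of $U=\C^3$
cyclically. After a linear change of coordinates
$T=\diag(1,\omega,\omega^2)$, and we take $S=\C^2$.

If $k=3$, then $c\in N$, so $\delta=\{c\}$ by Claim \ref{I}. The $T$-stable
splitting $N=\Z c\oplus\Lambda$ gives $U=\C\times S$ with
$S=\Lambda\otimes\C^*=\Lambda_\C/\Lambda$, where
$\Lambda_\C=\Lambda\otimes\C$. Near each fixed point the action is the
linear action on $\Lambda_\C$, whose eigenvalues are $\omega,\omega^2$. The
fixed points form the group $(1-T)^{-1}\Lambda/\Lambda$, of order
$(1-\omega)(1-\omega^2)=3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
Since $\tY$ is quasi-projective, $\tY/\Gamma$ and $\tX$ exist as
quasi-projective varieties. The map $f$ is proper and birational, and hence
projective. By Claim \ref{III}, all singularities of $\tY/\Gamma$ lie in
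the open set $\C\times(S/\Gamma)$, and the singularities of $S/\Gamma$ are
$k$ points of type $A_2$. Over this open set, $\tau$ is the product of $\C$
with the blow-up of these points. By Fact \ref{A2}, $\tX$ is smooth and
$\tau$ is crepant.

The group $G\subset SL(3,\C)$ contains no reflections, and the fixed locus
of $T$ on $\tY$ is a curve. So $\C^3\to X$ and $\tY\to\tY/\Gamma$ are
unramified in codimension one. With Claim \ref{II}, this shows that
$\Omega$ generates the canonical sheaves of $X$ and of $\tY/\Gamma$. Thus
$\tY/\Gamma\to X$ is crepant, and so is $f$.
\end{proof}

\section{Euler number and conjugacy classes}

\begin{lemma}\label{euler}
$\chi(\tX)=\frac13(|A|-k)+3k$.
\end{lemma}

\begin{proof}
The fixed locus of $T$ on $\tY$ consists of $k$ disjoint copies of $\C$.
Its complement has Euler number $|A|-k$, and is an unramified triple cover
of the complement of the exceptional locus of $\tau$. That exceptional
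locus consists of $k$ disjoint copies of $\C\times E$, where $E$ is the
fibre in Fact \ref{A2} and $\chi(E)=3$.
\end{proof}

\begin{theorem}\label{count}
The group $G$ has exactly $\chi(\tX)$ conjugacy classes.
\end{theorem}

\begin{proof}
The classes contained in $A$ are the $\Gamma$-orbits: $k$ single elements
and $\frac13(|A|-k)$ triples. If $g\notin A$, then $g$ acts on $A$ as
$T^{\pm1}$ does. Its centralizer therefore meets $A$ in the $k$ scalars.
The centralizer also maps onto $G/A$, because it contains $g$, so it has
order $3k$. The class of $g$ thus has $|A|/k$ elements, and the $2|A|$
elements outside $A$ form $2k$ classes. The total is $\frac13(|A|-k)+3k$,
as in Lemma \ref{euler}.
\end{proof}

Proposition \ref{res} and Theorem \ref{count} together prove
Theorem \ref{main}.

\begin{remark}
The formula of Lemma \ref{euler} is the one in \cite{Ito}, but for $k=3$
two intermediate statements in the arXiv version of that paper need
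correction. First, it lists two isolated singularities of type
$\frac13(1,1,1)$ on $\tY/\Gamma$. The proof of Claim \ref{III} applies to
any invariant triangulation into triangles of minimal area, and shows that
there are three lines of $A_2$-singularities and no isolated ones. Second,
it lists $T$, $\omega T$ and $\omega^2T$ as representatives of different
classes. They are conjugate whenever $D=\diag(1,\omega,\omega^2)$ lies in
$G$, since $D^{-1}TD=\omega T$. Neither point changes the totals.
\end{remark}

\end{document}
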